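# Typical number of common sites visited by $N$ independent random walkers in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ independent simple random walks of $t$ steps, started at the origin of $\mathbb Z^2$, and the number $C_N(t)$ of sites visited by all of them. We let $N$ grow with $t$, the relevant scale being $N\simeq\lambda\ln t$. The mean $\langle C_N(t)\rangle$ then grows algebraically for all $\lambda<1$, but we prove that it is dominated by rare samples. With probability tending to one, $C_N(t)=t^{\nu(\lambda)+o(1)}$, with a strictly smaller exponent given exactly by an entropy problem for the Feller diffusion. This exponent vanishes at a critical point $\lambda_c$, which is determined by a nonlinear differential equation and satisfies $3/7\le\lambda_c\le1/2$. Below $\lambda_c$, the farthest common site lies at distance $t^{(1-\lambda/\lambda_c)/2+o(1)}$. Above $\lambda_c$, we obtain the limiting distribution of $C_N(t)$, whose mean is infinite for $\lambda_c<\lambda\le1$.

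## I. Introduction

The sites visited by every member of a group of random walkers form a simple model of a shared territory. This territory grows with time and shrinks whenever a walker is added. It is natural to ask how large the group can be before it shares only the neighborhood of its starting point.

For fixed $N$, much is known. Majumdar and Tamm [1] found the growth of $\langle C_N(t)\rangle$ in all dimensions, in particular $\langle C_N(t)\rangle\propto t/(\ln t)^N$ in $d=2$. In the plane, Le Gall [2] had shown that $C_N(t)$, divided by this scale, converges in law to a multiple of the Brownian intersection local time. Moderate deviations [3] and ordered intersections [4] have also been studied at fixed $N$. For large $N$, Kundu, Majumdar and Schehr [5] obtained the distribution in $d=1$. The review by Majumdar and Schehr [6] collects the results of [1,5] and lists the distribution in $d>1$ as an open problem. A growing number of planar walkers has been considered for collision times [7], which are a different observable.

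In this paper we determine the typical growth exponent of $C_N(t)$ in $d=2$ when $N$ grows with $t$, and the limiting distribution beyond the resulting transition.

Several ideas come from earlier work. Excursion counts across nested discs are the method of Dembo, Peres, Rosen and Zeitouni [8], and were applied to a fixed number of walks in [9]. Their branching structure is exploited in [10]. Lower bounds from a population growing over coarse scales appear in [11], and entropy constraints at intermediate scales go back to Derrida's generalized random energy model [12]. A gap between mean and typical thresholds also occurs for two-dimensional random interlacements [13]. The particular difficulty here is that the number of walkers diverges, and those with very few excursions matter at every scale.

Section II states the results and Section III analyses the variational problem. Section IV proves the growth laws, Section V gives the distribution, and Section VI treats the remaining regimes.

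## II. The mean and the typical number of common sites

Let $\mathcal C_N(t)$ be the set of common sites, $C_N(t)$ its size, and $R_N(t)=\max\{1,|x|:x\in\mathcal C_N(t)\}$. We write $B(x,r)=\{y\in\mathbb Z^2:|y-x|<r\}$. The letters $c,C$ denote positive constants that may change from line to line.

We use two standard estimates [14]. The potential kernel $a(x)$ is harmonic off $0$, with $a(0)=0$ and $a(x)=\frac2\pi\ln|x|+O(1)$. By optional stopping, if $|y-x|\le\rho/2$, $1\le r\le\rho/4$ and $x'\in B(x,\rho)\setminus B(y,r)$, then

$$\mathbb P_{x'}\big(\text{hit }B(y,r)\text{ before leaving }B(x,\rho)\big)=\frac{\ln(\rho/|x'-y|)+O(1)}{\ln(\rho/r)}.\tag{1}$$

Second, for $x',x''\in B(x,r)$ and $r\le\rho/4$, the exit distributions from $B(x,\rho)$ satisfy

$$\mathbb P_{x'}(\text{exit at }y)=\big(1+O(r/\rho)\big)\,\mathbb P_{x''}(\text{exit at }y).\tag{2}$$

Let $\tau_L$ be the exit time from $B(0,e^L)$, and let $\mathcal C^L$ be the common set of the $N$ walks stopped at $\tau_L$. Put $L_\pm=\frac12\ln t\pm\ln\ln t$. By the usual tail bounds on exit times,

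$$\mathcal C^{L_-}\subset\mathcal C_N(t)\subset\mathcal C^{L_+}\tag{3}$$

outside an event of probability at most $CNe^{-c(\ln t)^2}$. We may therefore work with $\mathcal C^L$, where $L\to\infty$ and $N/L\to2\lambda$.

### A. The mean

By (1), a site at distance $e^{\beta L}$ is visited by one walker with probability $1-\beta+O(1/L)$. There are $e^{2\beta L+O(1)}$ sites at this scale. Maximizing $\beta+\lambda\ln(1-\beta)$ over $\beta\in[0,1)$ gives

$$\langle C_N(t)\rangle=t^{\bar\nu(\lambda)+o(1)},\qquad\bar\nu(\lambda)=\begin{cases}1-\lambda+\lambda\ln\lambda,&\lambda<1,\\0,&\lambda\ge1.\end{cases}\tag{4}$$

### B. The central quantity $H_s(Q)$

Let $P_z$ be the law of the Feller diffusion $dX_s=\sqrt{2X_s}\,dB_s$, started at $z$ and absorbed at $0$. Write $X_s(z)$ for its value at time $s$. This value is a sum of a Poisson$(z/s)$ number of independent exponentials of mean $s$. Hence

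$$P_z(X_s>0)=1-e^{-z/s},\qquad X_{\theta s}(\theta z)\overset{d}{=}\theta X_s(z).\tag{5}$$

For $0<\beta<1$, let $P^\beta$ be the law of $X$ when $X_0$ has density $\rho(z)=(1-\beta)^{-1}e^{-z/(1-\beta)}$.

For another path law $Q$, let $H_s(Q)$ be its relative entropy on the time interval $[0,s]$. The reference law is $P^\beta$, or $P_z$ if $Q$ starts from a fixed point $z$. We call $Q$ **admissible for $\beta$** if

$$Q(X_\beta>0)=1\qquad\text{and}\qquad\lambda H_s(Q)\le s\quad\text{for all }0\le s\le\beta.\tag{6}$$

Define, with $\sup\emptyset=0$,

$$\nu(\lambda)=\sup\{\beta-\lambda H_\beta(Q):\ 0<\beta<1,\ Q\text{ admissible for }\beta\}.\tag{7}$$

To interpret (6), consider a site at distance $t^{\beta/2}$. Then $X_s$ is the rescaled number of visits of one walker to the disc of radius $t^{(\beta-s)/2}$ around that site. There are $t^s$ such discs. In each, the walkers have empirical law $Q$ with probability about $t^{-\lambda H_s(Q)}$. Condition (6) asks that such a disc be available at every scale.

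### C. The results

**Theorem.** *The equation*

$$\mathcal Lf:=yf''-y(f')^2-(yf)'=0,\qquad y>0,\tag{8}$$

*has a unique solution with $f(y)\asymp\ln(1+1/y)$ on $(0,\infty)$. The limit $1/\lambda_c=\lim_{y\to\infty}yf(y)$ exists, and $3/7\le\lambda_c\le1/2$. Let $t\to\infty$ with $N/\ln t\to\lambda\in(0,\infty)$.*

*(i) In probability,*

$$\frac{\ln C_N(t)}{\ln t}\to\nu(\lambda),\qquad\frac{\ln R_N(t)}{\ln t}\to\frac12\Big(1-\frac\lambda{\lambda_c}\Big)_+ .$$

*(ii) One has $\nu(\lambda)=0$ for $\lambda\ge\lambda_c$, and*

$$\big(1-\sqrt{\lambda/\lambda_c}\big)^2\le\nu(\lambda)\le1-\lambda/\lambda_c\qquad\text{for }\lambda<\lambda_c.$$

*Moreover, $\nu(\lambda)<\bar\nu(\lambda)$ for every $0<\lambda<1$.*

*(iii) For $\lambda>\lambda_c$, $C_N(t)$ converges in law to the size of an almost surely finite random set $\mathcal C_\lambda\ni0$. The law of this set is given, for finite $A\not\ni0$, by*

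$$\mathbb P(A\subset\mathcal C_\lambda)=\exp\Big(-\pi\lambda\sum_{\emptyset\ne A'\subset A}(-1)^{|A'|+1}g_{A'}\Big).\tag{9}$$

*Here $g_{A'}=a(x_0)-\mathbb E_0[a(S_{A'}-x_0)]$, where $x_0$ is any point of $A'$ and $S_{A'}$ is the point at which the walk first enters $A'$. The mean size of $\mathcal C_\lambda$ is infinite for $\lambda\le1$ and finite for $\lambda>1$.*

## III. The analysis of the variational problem

We use three standard properties of relative entropy [15,16].

- If $Q$ gives full mass to an event of reference probability $p$, its entropy is at least $-\ln p$.
- A sequence of laws with bounded entropy has a subsequence converging on every measurable set. Entropy is lower semicontinuous along it.
- If $H_s(Q)<\infty$ and the initial law is unchanged, then under $Q$ the process acquires an adapted drift $2X_rg_r$, and $H_s(Q)=\mathbb E_Q\int_0^sX_rg_r^2\,dr$.

For $s\ge0$, consider the one-walker problem

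$$c(s)=\inf_Q\int_0^\infty\frac{H_w(Q)}{(w+s)^2}\,dw=\inf_Q\mathbb E_Q\int_0^\infty\frac{X_rg_r^2}{r+s}\,dr.\tag{10}$$

The infimum is over laws under which $X_0=1$ and $X$ never vanishes. Put $c_*=c(0)$.

### A. The critical point

**Lemma 1.** *Let $f\in C^2(0,\infty)$ with $f(y)\asymp\ln(1+1/y)$, and let $s>0$. If $\mathcal Lf\le0$, then $c(s)\le f(1/s)/s$. If $\mathcal Lf\ge0$, then $c(s)\ge f(1/s)/s$.*

*Proof.* Put $y_r=X_r/(r+s)$ and $V_r=f(y_r)/(r+s)$. By Itô's formula, up to a local martingale,

$$dV_r+\frac{X_rg_r^2}{r+s}\,dr=\Big[\frac{\mathcal Lf(y_r)}{(r+s)^2}+y_r\Big(g_r+\frac{f'(y_r)}{r+s}\Big)^2\Big]dr.$$

If $\mathcal Lf\le0$, choose $g_r=-f'(y_r)/(r+s)$. Then $V$ plus the accumulated cost is a nonnegative supermartingale, so the expected cost is at most $V_0$. The process cannot reach $0$, where $V$ is infinite. It cannot explode either, since its entropy on a finite time interval is bounded while $P_1(\sup X\ge n)\le1/n$.

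If $\mathcal Lf\ge0$, take any $Q$ of finite cost $\mathcal J$. Let $\sigma$ be the minimum of $n$ and the exit time from $[1/n,n]$. Then $V_0\le\mathcal J+\mathbb E_QV_\sigma$. By (5), the conditional expected cost after $\sigma$ is at least

$$\frac1{\sigma+s}\int_0^\infty\frac{-\ln(1-e^{-y_\sigma/w})}{(1+w)^2}\,dw\ \ge\ cV_\sigma.$$

For the last inequality, keep only $w\ge\max(1,y_\sigma)$. The expected cost after $\sigma$ tends to $0$ as $n\to\infty$, so $V_0\le\mathcal J$. ∎

We apply the lemma to explicit functions. Let

$$\Phi(x)=\int_0^\infty\frac{e^{-xw}}{1+w}\,dw,$$

so that $\Phi'=\Phi-1/x$, $\Phi\asymp\ln(1+1/x)$, and $x\Phi(x)\uparrow1$ as $x\to\infty$. For $\mu\ge0$, put $\kappa=1+\mu$ and $f_\mu(y)=\Phi(x)$ with $x=y/(2+\mu)$. Differentiating gives

$$(2+\mu)\,\mathcal Lf_\mu=\kappa-\mu\Phi-x\Phi(\Phi+\kappa).$$

The right side has the sign of $\zeta-\Phi$, where $\zeta(x)>0$ solves

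$$\frac1x=G(\zeta):=\frac{\zeta(\zeta+\kappa)}{\kappa-\mu\zeta}.$$

Here $G'(\zeta)>0$ and $\zeta'=-G^2/G'$. It follows that

$$\big(e^{-x}(\zeta-\Phi)\big)'=\frac{e^{-x}\zeta^3}{G'(\zeta)(\kappa-\mu\zeta)^3}\,\big[\mu\zeta^2-\kappa(1-\mu)\zeta+\mu\kappa^2\big].$$

The bracket equals $-\zeta$ for $\mu=0$ and $(\zeta-4/3)^2/3$ for $\mu=1/3$. Since $\zeta-\Phi$ vanishes at infinity, we obtain

$$\mathcal Lf_0\ge0,\qquad\mathcal Lf_{1/3}\le0,\qquad f_0\le f_{1/3}.\tag{11}$$

In particular, $c(s)\le7/3$ for all $s>0$.

Next we let $s\to0$. Let $c_K$ be the infimum of $\int_{1/K}^KH_w(Q)w^{-2}dw$ over laws started at $1$ that stay positive until time $K$. Then

$$c_K\le(1+sK)^2c(s),\qquad c(s)\le c_*.$$

Thus $c_K\le7/3$. Since $H_w$ is nondecreasing in $w$, near-minimizers have bounded entropy on each fixed time interval as $K\to\infty$. A diagonal subsequence converges to a law $Q^*$ under which $X$ never vanishes. By Fatou's lemma, its cost in (10) at $s=0$ is at most $\lim c_K$. Therefore

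$$c_*=\lim_{K\to\infty}c_K=\lim_{s\to0}c(s)=\int_0^\infty\frac{H^*(w)}{w^2}\,dw,\qquad H^*(w):=H_w(Q^*).\tag{12}$$

Lemma 1 and (11) now give $2\le c_*\le7/3$.

With $\varphi=e^{-f}$, equation (8) becomes the semilinear equation $y(\varphi''-\varphi')=\varphi\ln\varphi$. By (11), $e^{-f_{1/3}}\le e^{-f_0}$ are ordered lower and upper solutions. There is thus a solution between them on each interval $[1/n,n]$ [17], and a locally uniform subsequential limit solves (8) on $(0,\infty)$.

By Lemma 1, any solution with $f\asymp\ln(1+1/y)$ satisfies $yf(y)=c(1/y)$. It is therefore unique, and $\lambda_c=1/c_*\in[3/7,1/2]$.

### B. The admissible region

**Lemma 2.** *An admissible law for $\beta$ exists if and only if $\beta\le1-\lambda/\lambda_c$.*

*Proof.* Let $Q_z^*$ be $Q^*$ rescaled by (5) so as to start from $z$. The mixture $\int Q_z^*\rho(z)\,dz$ has entropy

$$\int_0^\infty\rho(z)H^*(s/z)\,dz\le\frac{c_*s}{1-\beta}.\tag{13}$$

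It is admissible if $\lambda c_*\le1-\beta$.

Conversely, let $Q$ be admissible. Since $H_0(Q)=0$, we can write $Q=\int Q_z\rho(z)\,dz$, and $H_s(Q)=\int H_s(Q_z)\rho(z)\,dz$. Fix $z_0\le\beta/K$. For almost every $z\in[K\eta,z_0]$, scaling gives $\int_\eta^\beta H_s(Q_z)s^{-2}ds\ge c_K/z$. Integrating (6) against $ds/s^2$, we get

$$\lambda\,\rho(z_0)\,c_K\ln\frac{z_0}{K\eta}\le\ln\frac\beta\eta.$$

Letting $\eta\to0$, then $z_0\to0$, then $K\to\infty$ yields $\lambda c_*\le1-\beta$. ∎

This proves part (ii) of the Theorem as follows. Lemma 2 gives $\nu\le(1-\lambda/\lambda_c)_+$. The lower bound comes from (13) with $1-\beta=\sqrt{\lambda/\lambda_c}$.

Finally, (5) and Jensen's inequality give, for admissible $Q$,

$$H_\beta(Q)\ge-\int_0^\infty\rho(z)\ln(1-e^{-z/\beta})\,dz>-\ln(1-\beta).$$

The middle expression is continuous in $\beta\in[0,1)$ and vanishes at $0$. Maximizing over the compact interval $[0,(1-\lambda/\lambda_c)_+]$ gives $\nu<\bar\nu$ whenever $\bar\nu>0$.

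## IV. The asymptotic behavior of $C_N(t)$

### A. Excursion counts

A *cell* $u$ consists of a lattice point $x_u$, a radius $r_u\ge1$ and a large gap $h_u$. Its inner and outer discs are $I_u=B(x_u,r_u)$ and $O_u=B(x_u,r_ue^{h_u})$. All our cells satisfy $0\notin I_u$ and $O_u\subset B(0,e^L/2)$.

An *excursion* runs from a visit to $I_u$ until the next exit from $O_u$. The *count* $Z_u$ of a walker is $h_u$ times its number of successive excursions before $\tau_L$. By (1),

$$\mathbb P(Z_u=0)=\frac{\ln(|x_u|/r_u)+O(1)}{L-\ln r_u}.\tag{14}$$

Given the past, each completed excursion is the last one with probability

$$\frac{h_u+O(1)}{L-\ln r_u}.\tag{15}$$

Take cells with disjoint outer discs, and erase their excursions while keeping the endpoints. By the strong Markov property, given what remains, the excursions are independent walks conditioned on their exit points.

We call $v$ a *child* of $u$ if $O_v\subset B(x_u,r_u/2)$. The symbol $\preceq$ denotes stochastic order.

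**Lemma 3.** *There is an absolute constant $C$ with the following property. Let $v$ be a child of $u$, let $\Delta>0$ satisfy $|\Delta-\ln(r_u/r_v)|\le h_u$, and suppose that*

$$C\Big(\frac1{h_u}+\frac1{h_v}+\frac{h_u+h_v}\Delta\Big)\le\epsilon\le\frac12.$$

*Given what remains after erasing the excursions of $u$,*

$$(1-\epsilon)X_\Delta\big((1-\epsilon)Z_u\big)\preceq Z_v\preceq(1+\epsilon)X_\Delta\big((1+\epsilon)Z_u\big).$$

*Proof.* Let $\xi$ be the number of excursions of $v$ within one excursion of $u$. Write $\epsilon_0=1/h_u+1/h_v+(h_u+h_v)/\Delta$.

By (1), $\xi\ge1$ with probability $(1+O(\epsilon_0))h_u/\Delta$. Each excursion of $v$ is then the last with probability $(1+O(\epsilon_0))h_v/\Delta$. The $m$-th one starts inside $I_u$, so by (2), conditioning on the exit point from $O_u$ changes $\mathbb P(\xi\ge m)$ by a factor $1+O(e^{-h_u})$. Hence, uniformly in $x\ge0$,

$$\mathbb P(h_v\xi>x\mid\text{endpoints})=(1+O(\epsilon_0))\frac{h_u}\Delta\,e^{-(1+O(\epsilon_0))x/\Delta}.$$

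Now let $Y$ be a sum of a Poisson$(\mu)$ number of exponentials of mean $\theta$, with $\mu<1$. Then

$$(1-e^{-\mu})e^{-x/\theta}\le\mathbb P(Y>x)\le\mu e^{-(1-\mu)x/\theta}.$$

The upper bound holds because the Poisson law is dominated by the geometric law with tail $\mu^m$. Taking $\mu=(1\pm\epsilon)h_u/\Delta$ and $\theta=(1\pm\epsilon)\Delta$ proves the claim for one excursion. Both sides are additive over independent excursions. ∎

### B. The upper bound

Let $A_k=\{x:e^k\le|x|<e^{k+1}\}$.

**Lemma 4.** *Suppose that $L\to\infty$ along a sequence, with $N/L\to2\lambda$ and $k/L\to\beta\in(0,1)$. If $\alpha\ge0$ and*

$$\mathbb P\big(|\mathcal C^L\cap A_k|\ge e^{2\alpha L}\big)\ge e^{-o(L)},$$

*then some admissible $Q$ satisfies $\beta-\lambda H_\beta(Q)\ge\alpha$.*

*Proof.* Fix $n$, and put $s_m=m\beta2^{-n}$ for $0\le m\le2^n$. Cover $A_k$ by nested dyadic squares, of side $\asymp e^{k(1-s_m/\beta)}$ at level $m$. Take the side at most $e^k/100$ at level $0$, and single sites at the last level.

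Attach to each square a cell centered in it, with gap $\sqrt L$ and radius ten times the side. At the last level, take radius $1$. Each $x\in A_k$ defines a chain of children $u_0,u_1,\dots$, and there are $e^{2s_mL+o(L)}$ cells at level $m$.

Partition $[0,\infty)$ into $\{0\}$, intervals of length $2^{-n}$ covering $(0,n]$, and $(n,\infty)$. The *label* of a walker at $x$ records which class contains each $Z_{u_m}/L$.

By (14) and (15), $Z_{u_0}/L$ converges to the exponential law of mean $1-\beta$. By Lemma 3, the conditional distribution function of $Z_{u_{m+1}}/L$, given the earlier counts, approaches that of the Feller transition. This includes the atom at $0$, and it is uniform while $Z_{u_m}/L$ is bounded. The transition has no other atom and depends continuously on its starting point. By induction, the law of the label converges, uniformly in $x$, to its law $p$ under $P^\beta$.

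Call the empirical law of the $N$ labels the *type* of $x$. There are polynomially many types. A type $q$ has probability at most $e^{-NH(q|p')}$ when the labels have law $p'$ [15].

By hypothesis, for some type $q_L$ there are at least $e^{2\alpha L-o(L)}$ common sites of this type, with probability at least $e^{-o(L)}$. Pass to a subsequence with $q_L\to q$. The labels up to level $m$ depend only on the level-$m$ cell. A union bound over these cells, and Markov's inequality at the last level, give

$$\lambda H(q^{(m)}|p^{(m)})\le s_m\quad\text{for all }m,\qquad\lambda H(q|p)\le\beta-\alpha.$$

Here the superscript denotes the marginal up to level $m$. Moreover, under $q$ the last class is never $\{0\}$.

Let $Q_n$ have density $q/p$, as a function of the label, with respect to $P^\beta$. These laws have bounded entropy, so a subsequence converges on all measurable sets to some $Q$, and $Q(X_\beta>0)=1$. The entropy bounds pass to the limit on each fixed partition. Refining the partition gives $\lambda H_\beta(Q)\le\beta-\alpha$, and $\lambda H_s(Q)\le s$ for dyadic $s/\beta$. Monotonicity extends the last bound to all $s\le\beta$. ∎

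Fix a small $\delta>0$. By (1), the mean number of common sites with $|x|\ge e^{(1-\delta)L}$ is at most $Ce^{2L}(2\delta)^N\le e^{-L}$. There are only $O(e^{2\delta L})$ sites with $|x|<e^{\delta L+1}$.

For the remaining annuli we use Lemmas 2 and 4, extracting a subsequence along which $k/L$ converges if a bound fails. This gives, for every $\epsilon>0$, some $c>0$ such that for large $L$,

$$\mathbb P\big(|\mathcal C^L\cap A_k|\ge e^{2(\nu+\epsilon)L}\big)\le e^{-cL}\qquad\text{for }k\ge\delta L,$$

$$\mathbb P(\mathcal C^L\cap A_k\ne\emptyset)\le e^{-cL}\qquad\text{for }k\ge\big((1-\lambda/\lambda_c)_++\epsilon\big)L.\tag{16}$$

Summing over $k$ proves both upper bounds in part (i).

### C. Regularization of an admissible law

The lower bound needs a law of large numbers at all times down to $s\sim1/L$, which an arbitrary admissible law need not obey. We obtain it by letting walkers with a small initial count follow $Q^*$.

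**Lemma 5.** *Let $Q$ be admissible for $\beta$, and let $0<T<\beta$ and $0<\epsilon<1$. After adding to $X_0$ an auxiliary random index $\omega\in\{0,1\}$, there is a law $Q'$, with the same initial law as the reference, such that*

$$Q'(X_T>0)=1,\qquad\lambda H_s(Q')\le(1+\epsilon)s\ \ (s\le T),\qquad H_T(Q')\le H_\beta(Q)+\epsilon.$$

*Furthermore, let $\Lambda_s$ be the log-likelihood ratio on $[0,s]$ of $N$ independent copies. Let $\mathcal A$ be the event that*

$$\Lambda_s\le NH_s(Q')+\epsilon sL+B\quad\text{for all }s=T(1+\epsilon)^{-i}\ge1/L,\quad i=0,1,\dots\tag{17}$$

*Then $\liminf_{L\to\infty}Q'^{\otimes N}(\mathcal A)\to1$ as $B\to\infty$.*

*Proof.* **The construction.** Fix $b<1$ close to $1$, with $b\beta\ge T$. Given $X_0=z$, let $\omega=1$ with probability $\chi(z)$, both under $Q'$ and under the reference law.

- If $\omega=1$, the path follows $Q_z^*$.
- If $\omega=0$, it follows $P_z$ until the first time $\sigma$ at which $X=bz$. It then follows $Q_z$, rescaled by $b$ in space and time.

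In both cases it survives until time $T$. In the second case its entropy at time $s$ is at most $P_z(\sigma\le s)H_{s/b}(Q_z)$. Doob's inequality gives

$$P_z(\sigma\le s)\le\frac{2s}{(1-b)^2z}.\tag{18}$$

Given $\eta>0$, choose $K$ so that $2/((1-b)^2K)\le\eta$ and $\int_K^\infty H^*(w)w^{-2}dw\le\eta c_*$. Take $\chi$ nonincreasing, equal to $1$ on $(0,z_1]$ and to $0$ on $[z_2,\infty)$, with $\chi(z)-\chi(K^2z)\le\eta$ for all $z$. This is possible for any $z_2>0$, by taking $\chi$ linear in $\ln z$ and $z_1$ small.

By Lemma 2, $\lambda\rho(0)c_*\le1$. Splitting the integral over $z$ at $s/K$ for $\omega=1$, and at $Ks$ for $\omega=0$, we find

$$\lambda H_s(Q')\le s\big[\chi(s/K)+\eta\big]+\frac sb\big[1-\chi(Ks)+\eta\big]\le\frac{1+3\eta}b\,s.$$

Also,

$$H_T(Q')\le H_\beta(Q)+\rho(0)T\int_{T/z_2}^\infty H^*(w)w^{-2}dw.$$

Taking $\eta$, $1-b$ and $z_2$ small gives the entropy bounds. By (18) and $z\ge z_1$, the contribution of $\omega=0$ to $H_s(Q')$ is $O(s^2)$.

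**The concentration.** Let $Y_s$ be the log-likelihood ratio of one copy, and put $j=sL$. Truncate $Y_s$ above $j$, which can only lower its mean. By Chebyshev's inequality, (17) fails at $s$ with probability at most

$$\frac Cs\,\mathbb E_{Q'}F_j(Y_s),\qquad F_j(y)=j\,\mathbf 1_{y>j}+\frac{y^2}j\,\mathbf 1_{y\le j}.$$

For $J\ge1$, put $F^J(y)=y\mathbf 1_{y>J}+(y^2/J)\mathbf 1_{y\le J}$. Summing over the geometric grid gives

$$\sum_{j\ge J}F_j(y)\le CF^J(y)\le C'\psi(y),\qquad\psi(y)=y-1+e^{-y}.$$

For any log-likelihood ratio $Y$, $\mathbb E\psi(Y)$ is at most the entropy, because $\mathbb Ee^{-Y}\le1$.

Let $Y_w^*$ be the log-likelihood ratio of $Q^*$. Substituting $z=s/w$, the total failure probability over $j\ge J$ is at most

$$C\int_0^\infty\mathbb E_{Q^*}F^J(Y_w^*)\,\frac{dw}{w^2}+C\sum_{s=T(1+\epsilon)^{-i}}\frac1s\,\mathbb E_{Q'}\big[F^J(Y_s);\,\omega=0\big].$$

This bound does not depend on $L$. It tends to $0$ as $J\to\infty$ by dominated convergence, using (12) and the $O(s^2)$ estimate.

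There remain $O(1+\ln J)$ times with $1\le j<J$. At each of them $\mathbb E(\Lambda_s)_+\le NH_s(Q')+1\le CJ$. Markov's inequality bounds each failure probability by $CJ/B$. ∎

### D. The lower bound

Let $Q$ be admissible for $\beta$, and fix $0<\beta'<\beta$. Choose $\gamma>1$ with $\gamma(1-\beta)<1-\beta'$, and put $T=\beta'/\gamma$. Take $\epsilon>0$ so small that

$$(2+4\epsilon)(1+\epsilon)<2\gamma(1-\epsilon)^2,\tag{19}$$

and let $Q'$ be given by Lemma 5.

**(i) The scales.** Put $j_0=0$ and $j_m=TL(1+\epsilon)^{m-M}$ for $1\le m\le M$. Here $M$ is the largest integer for which $j_1$ exceeds a large constant $J$. Define

$$s_m=j_m/L,\qquad h_m=\sqrt{j_{\max(m,1)}},\qquad\epsilon_m=C_\epsilon/h_m,$$

$$b_0=\gamma,\qquad b_{m+1}=(1-\epsilon_m)^2b_m,\qquad\Delta_m=(1-\epsilon_m)b_m(j_{m+1}-j_m).$$

We choose $C_\epsilon$ so that Lemma 3 applies with gaps $h_m,h_{m+1}$, step $\Delta_m$ and error $\epsilon_m$. Since $\sum_m\epsilon_m=O(J^{-1/2})$, for large $J$ all $b_m$ exceed $\gamma(1-\epsilon)$. Thus $k:=\sum_{m<M}\Delta_m$ lies between $(1-\epsilon)\beta'L$ and $\beta'L$.

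**(ii) The trees.** Fix an integer $n$, and put $D=L^{1/4}$. For $1\le\ell\le n$, take a root cell with gap $h_0$ and radius $r_\ell=e^{k+\ell D}$, centered at distance about $10r_\ell e^{h_0}$ from the origin. The outer discs of the roots are disjoint.

Give every level-$m$ cell $\lfloor ce^{2(\Delta_m-h_{m+1})}\rfloor$ children with disjoint outer discs. The children have gap $h_{m+1}$ and a radius smaller by the factor $e^{-\Delta_m}$, except that at level $M$ the radius is $1$. The discrepancy $\ell D\le h_{M-1}$ in this last step is allowed by Lemma 3.

For large $J$, the number $\Pi_m$ of level-$m$ cells in one tree satisfies

$$\ln\Pi_m\ge2\gamma(1-\epsilon)^2j_m.\tag{20}$$

**(iii) The roots.** Let $E_\ell$ be the event that every walker hits the inner disc of root $\ell$. By (14), one walker misses it with probability $O(1/L)$. Hence $\mathbb P(E_\ell)\ge c_0>0$, with $c_0$ independent of $n$.

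To miss two roots $\ell<\ell'$, a walker must miss root $\ell$ before leaving $B(0,r_{\ell'})$, and must miss root $\ell'$ afterwards. By (1) and the Markov property, this has probability $O(1/(DL))=o(1/L)$. Taking $N$-th powers gives $\mathbb P(E_\ell\cap E_{\ell'})\sim\mathbb P(E_\ell)\mathbb P(E_{\ell'})$. Therefore

$$U=\frac1n\sum_{\ell=1}^n\frac{\mathbf 1_{E_\ell}}{\mathbb P(E_\ell)}\quad\text{satisfies}\quad\mathbb EU=1,\qquad\operatorname{Var}U\le\frac1{c_0n}+o(1).\tag{21}$$

**(iv) The coupling.** On $E_\ell$, we attach to each walker $i$ and each level-$m$ cell $u$ of tree $\ell$ a path $X_u^i$ on $[0,s_m]$. It extends the path of the parent cell and satisfies

$$Z_u^i\ge b_mL\,X_u^i(s_m).\tag{22}$$

Given $E_\ell$, the root counts are independent. By (15), for large $J$ each dominates an exponential of mean $\gamma(1-\beta)L$. We can thus couple them with independent initial values of density $\rho$, and then sample the indices $\omega$.

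For a child $v$ of $u$, Lemma 3, (22) and (5) give, conditionally,

$$Z_v^i\succeq b_{m+1}L\,X_{s_{m+1}-s_m}\big(X_u^i(s_m)\big).$$

We realize this inequality by a quantile coupling and fill in the path by a Feller bridge. Fresh auxiliary randomness is used for each walker and each cell.

Let $\mathcal G_m$ be generated by what remains after erasing the level-$m$ excursions, together with the auxiliary variables up to level $m$. These σ-fields increase with $m$. Given $\mathcal G_m$, the $N$ new path segments of any one child are independent Feller diffusions. Families with different parents are conditionally independent. Nothing is assumed about the dependence between siblings.

**(v) A weighted count.** Under the reference law of $N$ paths, let $\mathcal M_m$ be the conditional expectation of $e^{\Lambda_T}\mathbf 1_{\mathcal A}$ given the paths up to time $s_m$. By (17), for large $L$,

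$$\mathcal M_m\le e^{B+(2+4\epsilon)j_m}.$$

For a level-$m$ cell $u$ in tree $\ell$, set

$$w_u=\frac{\mathbf 1_{E_\ell}\,\mathcal M_m(X_u^1,\dots,X_u^N)}{n\,\mathbb P(E_\ell)\,\Pi_m},\qquad W_m=\sum_{u\text{ at level }m}w_u.$$

Given $\mathcal G_m$, the total weights of the families of the level-$m$ cells are independent, with means $w_u$. By (19) and (20), each is at most

$$\frac{e^{B+(2+4\epsilon)j_{m+1}}}{c_0n\,\Pi_m}\le\frac Cn\,e^{-cj_m},$$

with $c,C$ independent of $n$ and $L$. A nonnegative variable has variance at most its supremum times its mean. Hence $W_m$ is a martingale with

$$\mathbb E(W_M-W_0)^2\le\frac Cn\sum_me^{-cj_m}\le\frac{C'}n.$$

Also $0\le W_0\le U$ and $\mathbb EW_0=Q'^{\otimes N}(\mathcal A)$. Together with (21), this gives

$$\mathbb P(W_M<1/2)\le6\big(1-Q'^{\otimes N}(\mathcal A)\big)+C''/n+o(1).$$

The right side is made arbitrarily small by choosing first $B$, then $n$, then $L$ large.

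If a level-$M$ cell has positive weight, all its $N$ paths are positive at time $T$. By (22), its inner disc, which is a single site, is then visited by every walker. This site is at distance at least $e^k$ from the origin. By (17) and (20), its weight is at most

$$C\exp\big(N(H_\beta(Q)+\epsilon)+\epsilon L-2(1-\epsilon)^2\beta'L\big).$$

On $\{W_M\ge1/2\}$ there is therefore a common site beyond distance $e^{(1-\epsilon)\beta'L}$, and

$$|\mathcal C^L|\ge\exp\Big(2L\big[\beta'-\lambda H_\beta(Q)-O(\epsilon)\big]\Big).$$

Let $\epsilon\to0$ and $\beta'\uparrow\beta$. Optimizing over $(\beta,Q)$ gives the lower bound on $C_N(t)$. Taking $\beta=1-\lambda/\lambda_c$ in Lemma 2 gives the lower bound on $R_N(t)$. For $\lambda\ge\lambda_c$, both lower bounds are trivial. This completes part (i). ∎

## V. The distribution of $C_N(t)$ above the transition

Let $A'\not\ni0$ be finite and let $x_0\in A'$. Optional stopping of $a(\,\cdot-x_0)$ along the walk gives

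$$\mathbb P(\text{the walk avoids }A'\text{ until }\tau_L)=\frac\pi{2L}\big(g_{A'}+o(1)\big).$$

Inclusion–exclusion gives the probability that one walker covers a finite set $A$. Its $N$-th power converges to (9). These probabilities determine the law of the common set in every finite window. By (3), $\mathcal C_N(t)$ therefore converges locally in law to $\mathcal C_\lambda$, for every $\lambda>0$.

It remains to exclude distant common sites when $\lambda>\lambda_c$. Choose $M$ and $\lambda'$ with $\lambda_c<\lambda'<\lambda(M-2)/M$. The annuli with $k\ge L/(2M)$ are covered by (16). Consider $k_0\le k<L/(2M)$, with $k_0$ a large constant.

By (1), whatever its path until $\tau_{Mk}$, a walker afterwards avoids $B(0,e^{k+1})$ until $\tau_L$ with probability at least $(M-2)k/L$. Using auxiliary randomness, we select among such walkers so that the conditional probability of selection is exactly $(M-2)k/L$. The selection is then independent of the paths up to $\tau_{Mk}$.

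The number selected is binomial. It is at least $N'=\lceil2\lambda'Mk\rceil$, except with probability $e^{-ck}$. In that case, a common site in $A_k$ is also common to $N'$ independent walks stopped at $\tau_{Mk}$. Apply (16) with $(L,N,\lambda)$ replaced by $(Mk,N',\lambda')$. We obtain

$$\mathbb P(\mathcal C^L\cap A_k\ne\emptyset)\le Ce^{-ck}$$

uniformly in $k$, for large $L$. Summing over $k$ gives

$$\limsup_{t\to\infty}\mathbb P(R_N(t)>r)\le Cr^{-c}.$$

Thus $\mathcal C_\lambda$ is almost surely finite, and $C_N(t)$ converges in law to $|\mathcal C_\lambda|$.

Finally, $g_{\{x\}}=a(x)$, so $\mathbb P(x\in\mathcal C_\lambda)=e^{-\pi\lambda a(x)}\asymp|x|^{-2\lambda}$. This is summable exactly when $\lambda>1$, which proves part (iii). ∎

## VI. Extension to other regimes

Since $C_N(t)$ is nonincreasing in $N$, the Theorem also settles the other growth rates of $N$.

1. If $N=o(\ln t)$, then $C_N(t)=t^{1-o(1)}$ in probability, because $\nu(\lambda)\to1$ as $\lambda\to0$.
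2. If $N/\ln t\to\infty$, the origin is the only common site with probability tending to one. Indeed, $\sum_{x\ne0}e^{-\pi\lambda a(x)}\to0$ as $\lambda\to\infty$.

In $d\ge3$, a site $x\ne0$ is ever visited with probability at most $\min(p_d,C|x|^{2-d})$, where $p_d<1$. Hence $\langle C_N(t)\rangle\to1$ uniformly in $t$ as $N\to\infty$. Among dimensions $d>1$, the large-$N$ problem is therefore nontrivial only in the plane.

## VII. Conclusion

For $N\simeq\lambda\ln t$ planar walkers, the common territory has three phases.

| Regime | Mean of $C_N(t)$ | Typical $C_N(t)$ |
|---|---|---|
| $\lambda<\lambda_c$ | $t^{\bar\nu+o(1)}$ | $t^{\nu+o(1)}$, with $0<\nu<\bar\nu$ |
| $\lambda_c<\lambda<1$ | $t^{\bar\nu+o(1)}$, with $\bar\nu>0$ | finite, with limit law of infinite mean |
| $\lambda>1$ | $t^{o(1)}$ | finite, with limit law of finite mean |

The mean overestimates the number of walkers able to share a growing territory by the factor $1/\lambda_c$, which lies between $2$ and $7/3$.

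Some questions remain open. We have no closed form for $\lambda_c$ or $\nu(\lambda)$. At $\lambda=\lambda_c$ we prove only that $C_N(t)=t^{o(1)}$, and below $\lambda_c$ we do not identify the fluctuations within the factor $t^{o(1)}$. The number of distinct sites is not treated here.
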